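\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{notations}[thm]{Notations}
\newtheorem{remark}[thm]{Remark}
\newtheorem{claim}[thm]{Claim}
\newtheorem{assumption}[thm]{Assumption}
\numberwithin{equation}{section}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sL}{{\mathcal L}}
\newcommand{\sR}{{\mathcal R}}
\newcommand{\F}{{\mathbb F}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Isom}{\operatorname{Isom}}

\begin{document}
\title[Families of surfaces over the projective line]{On smooth
families of surfaces of general type over the projective line in
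positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Let $B$ be a non-singular projective curve over an algebraically
closed field $k$. We say that a smooth projective morphism
$f:X\to B$ is isotrivial if all but finitely many of its closed
fibres are isomorphic to each other.

Shafarevich's hyperbolicity problem leads to the question whether
$f$ has to be isotrivial if $B$ has genus at most one and the
fibres are minimal curves or surfaces of general type. For surfaces
minimality is needed, since one can blow up a moving point.

In characteristic zero the answer is yes. For curves this is
classical, and for surfaces it is a theorem of Migliorini
\cite{Mig}, extended to higher dimensions by Kov\'acs \cite{Kov}
and by Viehweg and Zuo \cite{VZ}. In characteristic $p>0$ Szpiro
\cite{Szp} proved that the answer remains yes for curves. In
Kodaira dimension zero the corresponding statement fails:
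Moret-Bailly \cite{MB} found non-isotrivial families of abelian
surfaces over $\P^1$. Recently Baudin, Patakfalvi and Zhang
\cite{BPZ} showed that it does hold for varieties with trivial
canonical sheaf whose top rational Witt vector cohomology is
non-zero. For surfaces of general type the question seems to have
remained open. The aim of this note is to show that the answer is
negative in every positive characteristic. So Szpiro's theorem has
no analogue already in fibre dimension two.

\begin{thm}\label{main}
Let $k$ be an algebraically closed field of characteristic $p>0$.
There exists a smooth projective morphism $f:X\to\P^1_k$ such that:
\begin{enumerate}
\item[i)] All fibres of $f$ are minimal surfaces of general type.
\item[ii)] Each closed fibre is isomorphic to only finitely many
others. In particular $f$ is not isotrivial.
\item[iii)] The sheaf $\omega_{X/\P^1}$ is semi-ample and big.
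\end{enumerate}
For $p\neq2$ and for each power $q\geq5$ of $p$, one can choose the
fibres with $K^2=(q-3)^2$ and $p_g=(q-1)^2/4$. For $p=2$ one can
choose them with $K^2=24$ and $p_g=12$.
\end{thm}

A complex projective manifold of general type has no one-form
without zeros (see \cite{HK} for minimal manifolds and \cite{PS} in
general), hence no smooth morphism onto an elliptic curve. Pulling
back the family in \ref{main} along a finite morphism $E\to\P^1$,
and using iii), one obtains:

\begin{corollary}\label{elliptic}
For each elliptic curve $E$ over $k$ there exists a non-singular
minimal projective threefold of general type with a smooth morphism
onto $E$.
\end{corollary}

The examples are explicit. For $p\neq2$ the fibres are the minimal
models of the double planes
$$
w^2=(x^q-a_1x-a_2y)(y^q-a_1x-a_2y),\qquad (a_1:a_2)\in\P^1.
$$
The differentials of the two factors vanish nowhere, and the
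difference of the factors is a $q$-th power. As a consequence, the
singularities change only at the three points where
$a_1a_2(a_1+a_2)=0$. They can be resolved simultaneously after a
base change which ramifies there of orders $2$, $2$ and $q-1$. This
is a dihedral covering, so the new base is again a projective line.

The fibres in our examples contain $(-2)$-curves, so their
canonical sheaves are not ample. For $p\neq2$ they are unirational,
and their canonical models lift to characteristic zero
(see \ref{properties}).

Simultaneous resolution after base change goes back to Atiyah
\cite{Ati} and Brieskorn \cite{Bri}, and in arbitrary
characteristic to Artin \cite{Art}. In general it only produces an
algebraic space, and we have to control both the base change and
the projectivity. This is done in sections 1 and 2, the latter
being a relative version of the canonical resolution of double
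coverings (see \cite{Hor}). Branch curves defined by means of
$p$-th powers are familiar from the theory of supersingular
$K3$-surfaces (see \cite{PhS}, for example). We prove \ref{main} in
section 3 for $p\neq2$, and in section 4 for $p=2$.

\begin{notations}\label{notations}
All schemes are defined over $k$, of characteristic $p>0$, and
points are closed points. $B$ is a non-singular projective curve.
For a $B$-scheme $Y$ and for $b\in B$ the fibre is denoted by $Y_b$.

A double covering $\pi:Y\to W$ of a non-singular variety $W$ is a
finite flat morphism of degree two. We attach to it the invertible
sheaf $\sL=(\pi_*\sO_Y/\sO_W)^{-1}$. Locally $Y$ is a hypersurface
$w^2+g_1w=g_2$, and $\omega_Y=\pi^*(\omega_W\otimes\sL)$.
Conversely, for an invertible sheaf $\sL$ and for sections $g_i$ of
$\sL^i$, this equation defines a double covering inside the total
space of $\sL$.

An ordinary double point of a surface is a hypersurface singularity
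whose equation has quadratic part $uv-z^2$ in suitable coordinates.

In sections 3 and 4 we take $B=\P^1$, with homogeneous coordinates
$s,t$, and $F$ denotes the pullback of the class of a point of $B$.
Forms in $s,t$ are regarded as functions by setting $s=1$ or $t=1$.
\end{notations}

\section{Ordinary double points in families of surfaces}

The following criterion is well known over the complex numbers.
Since we need it in characteristic two as well, we include the
proof.

\begin{lemma}\label{nodes}
Let $Y$ be a normal projective threefold, flat over $B$, and smooth
over $B$ outside of a finite set $T$. Assume that each $y\in T$ is
an ordinary double point of its fibre, and that for each $y\in T$
some prime divisor on $Y$ is not Cartier at $y$.

Then there exists a projective morphism $\rho:X\to Y$, which is an
isomorphism over $Y-T$, such that $X$ is smooth over $B$ and
$\rho^{-1}(y)\cong\P^1$ for all $y\in T$.
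\end{lemma}

\begin{proof}
Let $Z$ be a prime divisor on $Y$ and write
$\sR=\bigoplus_{n\geq0}\sO_Y(-nZ)$. Consider a point $y$ where $Z$
is not Cartier. Necessarily $y\in T$. Let $R$ be the complete local
ring of $Y$ at $y$, and let $r$ be a local parameter on $B$. The
Morse lemma with parameters applies to the quadratic form $uv$ in
all characteristics. Together with the Weierstrass preparation
theorem it gives
$$
R=k[[r,u,v,z]]/(uv-g),\qquad g=z^2+c_1z+c_0,\qquad c_i\in r\,k[[r]].
$$
The polynomial $g$ is separable over $k((r))$. Otherwise the locus
$u=v=g=\partial g/\partial z=0$, where $Y\to B$ is not smooth, would
be a curve.

Let $k((r'))$ be the splitting field of $g$, a Galois extension of
degree one or two, and let $R'=R\otimes_{k[[r]]}k[[r']]$. Write
$g=g_1g_2$, with $g_i=z-z_i$ and $z_1\neq z_2$. The prime divisors
$d_i=\{u=g_i=0\}$ on $\Spec R'$ are Cartier outside of the closed
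point, and $d_1+d_2$ is the divisor of $u$.

Let $X_i\subset\P^1_{R'}$ be the blowing up of the ideal $(u,g_i)$.
For $i=1$ its two charts are given by
$$
g_1=\lambda u,\quad v=\lambda g_2
\qquad\mbox{and}\qquad
u=\mu g_1,\quad g_2=\mu v,
$$
with relative coordinates $(u,\lambda)$ and $(v,\mu)$ over
$k[[r']]$. Hence $X_i$ and its fibre over $r'=0$ are regular. The
morphism $X_i\to\Spec R'$ is an isomorphism outside of the closed
point, whose fibre is $C_i=\P^1$. In particular
$\Cl(R')=\Pic(X_i)$.

For the maximal ideal $\fm$ of $R'$, the sheaves
$\fm^n\sO_{X_i}/\fm^{n+1}\sO_{X_i}$ on $C_i$ are globally generated,
so they have no first cohomology. By the theorem on formal
functions, an invertible sheaf on $X_i$ which is trivial on $C_i$
is trivial. Since $\sO_{X_i}(-d_i)=\sO_{X_i}(1)$ has degree one on
$C_i$, the group $\Cl(R')$ is infinite cyclic, generated by
$d_1=-d_2$.

By faithful flatness the pullback of $Z$ defines a non-zero class
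in $\Cl(R')$, and this class is Galois invariant. A non-trivial
element of the Galois group would interchange $d_1$ and $d_2$, hence
act as $-1$. So $R'=R$, and the class of $Z$ is $m\cdot d_i$ for
some $m>0$ and some $i$. Therefore
$$
\sR\otimes R\cong\bigoplus_{n\geq0}H^0(X_i,\sO_{X_i}(nm))
$$
is finitely generated, and its $\Proj$ is $X_i$.

This holds at all points where $Z$ is not Cartier. By faithful
flatness $\sR$ is a finitely generated $\sO_Y$-algebra. The
projective morphism $\Proj\sR\to Y$ is an isomorphism where $Z$ is
Cartier. It replaces each of the other points by a projective line,
along which $\Proj\sR$ is smooth over $B$. The remaining points of
$T$ still satisfy the assumptions, and \ref{nodes} follows by
induction on $\#T$.
\end{proof}

\section{Families of double coverings}

We will obtain the canonical models of our surfaces as double
coverings of rational surfaces. Their singular points will either
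move along sections, which are allowed to meet, or be of the type
considered in \ref{nodes}.

\begin{assumption}\label{ass}
Let $h:W\to B$ be a smooth projective morphism whose fibres are
rational surfaces, and let $\pi:Y\to W$ be a double covering, with
$\sL$ as in \ref{notations}. Consider an open subscheme
$W_0\subset W$ and effective divisors $D_1$, $D_2$ on $W_0$. Put
$\epsilon=0$ for $p\neq2$, and $\epsilon=1$ for $p=2$. Assume:
\begin{enumerate}
\item[i)] Locally over $W_0$ the covering is given by
$$
w^2+\epsilon Pw=PQ,
$$
where $P$ and $Q$ are local equations of $D_1$ and $D_2$.
\item[ii)] $D_1$ is smooth over $B$. For $p\neq2$ the same holds
for $D_2$.
\item[iii)] As a set, $D_1\cap D_2$ is a non-empty finite union of
sections of $h$.
\item[iv)] The set $T$ of points of $Y-\pi^{-1}(W_0)$ where
$Y\to B$ is not smooth is finite. Each of them is an ordinary
double point of its fibre.
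\item[v)] For each $y\in T$ some prime divisor on $Y$ is not
Cartier at $y$.
\item[vi)] The sheaf $\omega_{W/B}\otimes\sL$ is ample.
\end{enumerate}
\end{assumption}

Over $W_0$ the morphism $Y\to B$ fails to be smooth exactly along
$\pi^{-1}(D_1\cap D_2)$. For $p\neq2$ this is clear from ii). For
$p=2$ the derivative of the equation with respect to $w$ is $P$. At
a point with $P=0$ one has $w=0$, and the relative differential of
the equation is $Q\,dP$.

So the fibres $Y_b$ have isolated hypersurface singularities, and
$Y$ and the $Y_b$ are normal. They are irreducible, since each
component surjects onto $W$ or $W_b$, respectively, and since a
point of $D_1\cap D_2$ has only one preimage.

\begin{proposition}\label{resolution}
Assuming \ref{ass}, there exists a projective birational morphism
$\rho:X\to Y$ such that:
\begin{enumerate}
\item[a)] $f=h\circ\pi\circ\rho:X\to B$ is smooth, and
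$\omega_{X/B}=\rho^*\pi^*(\omega_{W/B}\otimes\sL)$. In particular
$\omega_{X/B}$ is semi-ample and big.
\item[b)] Each $X_b$ is a minimal surface of general type with
canonical model $Y_b$, and
$$
K_{X_b}^2=2\,c_1(\omega_{W_b}\otimes\sL)^2,\qquad
p_g(X_b)=h^0(W_b,\omega_{W_b}\otimes\sL).
$$
\item[c)] If the number of singular points of $Y_b$ is not the same
for all $b\in B$, then each $X_b$ is isomorphic to only finitely
many other fibres.
\end{enumerate}
\end{proposition}

\begin{proof}
By ii) and iii) one has $D_2|_{D_1}=\sum m_i\sigma_i$ on the
non-singular surface $D_1$, where the $\sigma_i$ are sections of
$h$. Choose one of them, say $\sigma$, and let $\tau:W'\to W$ be its
blowing up, with exceptional divisor $E$. Then $W'$ is again smooth
over $B$, and the divisors $D'_j=\tau^*D_j-E$ on
$W'_0=\tau^{-1}(W_0)$ are effective. The map $D'_1\to D_1$ is an
isomorphism, and for $p\neq2$ so is $D'_2\to D_2$. Moreover
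\begin{equation}\label{drop}
D'_2|_{D'_1}=\sum m_i\sigma_i-\sigma.
\end{equation}

Let $Y'\to Y$ be the blowing up of the reduced preimage of
$\sigma$. If $x_1,x_2$ are local equations of $\sigma$, the centre
has the ideal $(x_1,x_2,w)$. Since $P,Q\in(x_1,x_2)$, the equation
in i) shows that $Y'$ is covered by the two charts where $e=x_1$ or
$e=x_2$ generates this ideal. There $Y'$ is the hypersurface
$$
w'^2+\epsilon P'w'=P'Q',\qquad
w'=\frac we,\quad P'=\frac Pe,\quad Q'=\frac Qe .
$$
So $Y'$ is a double covering of $W'$ which satisfies i) and ii) for
$D'_1$ and $D'_2$, with $\sL'=\tau^*\sL\otimes\sO_{W'}(-E)$. Since
$\omega_{W'}=\tau^*\omega_W\otimes\sO_{W'}(E)$, the sheaf
$\omega_{Y'/B}$ is the pullback of $\omega_{Y/B}$. Each component of
$Y'_b$ dominates $W'_b$, hence $Y'_b\to Y_b$ is birational.

By (\ref{drop}) the two divisors become disjoint after $\sum m_i$
such steps. The resulting threefold is smooth over $B$ outside of
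$T$, and nothing has been changed in a neighborhood of $T$. By iv)
and v) we can apply \ref{nodes}. This last modification is an
isomorphism in codimension one, and it is birational on each fibre.
We obtain a).

The morphism $X_b\to Y_b$ is birational, $Y_b$ is normal, and
$\omega_{X_b}$ is the pullback of the ample sheaf $\omega_{Y_b}$.
Hence $X_b$ is minimal of general type, with canonical model $Y_b$.
The formula for $p_g$ follows from the exact sequence
$$
0\longrightarrow\omega_{W_b}\otimes\sL\longrightarrow
\pi_*\omega_{Y_b}\longrightarrow\omega_{W_b}\longrightarrow0
$$
and from the rationality of $W_b$.

For c) assume that infinitely many fibres are isomorphic to
$X_{b_0}$. The scheme $\Isom_B(Y,Y_{b_0}\times B)$ is of finite type
over $B$, since isomorphisms respect the ample dualizing sheaves.
Its image in $B$ is infinite, hence contains the generic point. So
for some finite covering $B'\to B$, with $B'$ non-singular,
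$X\times_BB'$ and $X_{b_0}\times B'$ are birational over $B'$.

We use \cite{MM}, Theorem 1: if two smooth projective schemes over
a discrete valuation ring, with geometrically connected fibres,
have birational generic fibres, and if one of the special fibres is
not birationally ruled, then the special fibres are birational. A
surface of general type is not birationally ruled. So all the $X_b$
are birational to $X_{b_0}$, and their canonical models $Y_b$ are
isomorphic. This contradicts the assumption made in c).
\end{proof}

\section{The proof of \ref{main} in odd characteristic}

Let $p\neq2$, and let $q\geq5$ be a power of $p$. The forms
$$
\alpha=\tfrac12(s^{q-1}+t^{q-1})\qquad\mbox{and}\qquad
\beta=\tfrac12(s^{q-1}-t^{q-1})
$$
have no common zero on $B=\P^1$, and
\begin{equation}\label{dihedral}
\alpha^2-\beta^2=(st)^{q-1}.
\end{equation}
Let $S\to B$ be the ruled surface obtained from the total space of
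$\sO_B(2)$ by adding a section at infinity, and let $W=S\times_BS$.
We write $x,y$ for the fibre coordinates of the two factors and
$\Sigma_1,\Sigma_2\subset W$ for the divisors at infinity. So $x$
and $y$ are rational sections of $\sO_W(2F)$, with simple poles
along $\Sigma_1$ and $\Sigma_2$, respectively. Define
$$
\ell=\alpha^2x-\beta^2y,\qquad P=x^q-\ell,\qquad Q=y^q-\ell .
$$
Then $P$ and $Q$ are rational sections of $\sO_W(2qF)$, with polar
divisors $q\Sigma_1+\Sigma_2$ and $\Sigma_1+q\Sigma_2$. Let $D_1$
and $D_2$ be their zero divisors. For
$$
\sL=\sO_W\Bigl(2qF+\frac{q+1}2(\Sigma_1+\Sigma_2)\Bigr)
$$
the equation $w^2=PQ$ defines a double covering $\pi:Y\to W$,
branched along $D_1+D_2$.

\begin{lemma}\label{odd}
The divisors $D_1$ and $D_2$ are smooth over $B$ outside of a finite
subset of $W$. If $W_0$ is the largest open subscheme on which both
are smooth over $B$, the assumptions made in \ref{ass} hold true.
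\end{lemma}

\begin{proof}
We use the four standard charts, with $u=1/x$ and $v=1/y$.

On $W-(\Sigma_1\cup\Sigma_2)$ the relative differentials
$dP=dQ=-d\ell$ vanish nowhere. Since $P-Q=(x-y)^q$, the points of
$D_1\cap D_2$ satisfy $x=y$. By (\ref{dihedral}) the restriction of
$P$ to the diagonal is
$$
x^q-(st)^{q-1}x=\prod_{c\in\F_q}(x-c\cdot st).
$$
So in this chart $D_1\cap D_2$ is the union of the $q$ sections
$x=y=c\cdot st$.

Near the section $\Sigma_1\cap\Sigma_2=\{u=v=0\}$ the two divisors
have the equations
$$
u^qvP=v-\alpha^2u^{q-1}v+\beta^2u^q,\qquad
uv^qQ=u+\beta^2uv^{q-1}-\alpha^2v^q .
$$
Both contain this section, and both are smooth over $B$ along it.

Along $\Sigma_2-\Sigma_1=\{v=0\}$ the equations are
$$
vP=\beta^2+v(x^q-\alpha^2x),\qquad
v^qQ=1+\beta^2v^{q-1}-\alpha^2xv^q .
$$
So $D_2$ does not meet $\Sigma_2-\Sigma_1$. The points of
$\Sigma_2-\Sigma_1$ where $D_1$ is not smooth over $B$ are those
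with
$$
\beta=0\qquad\mbox{and}\qquad x^q-\alpha^2x=0 .
$$
There are finitely many of them. Let $y_0\in Y$ be the point over
one of them. Since $\alpha\neq0$ there, $v$ and $x^q-\alpha^2x$ are
local coordinates on the fibre of $W$. Hence the equation
$w^2=(vP)(v^qQ)$ shows that $y_0$ is an ordinary double point of
its fibre, and a singular point of the threefold $Y$.

For $v=0$ this equation becomes $w^2=\beta^2$. So
$\pi^{-1}(\Sigma_2)$ has a component $Z$ which is given near $y_0$
by $v=w-\beta=0$. It contains $y_0$ and it is non-singular there.
As $Y$ is singular at $y_0$, the divisor $Z$ is not Cartier at
$y_0$.

Along $\Sigma_1-\Sigma_2=\{u=0\}$ one has
$$
u^qP=1-\alpha^2u^{q-1}+\beta^2yu^q,\qquad
uQ=-\alpha^2+u(y^q+\beta^2y),
$$
and the same argument applies to the points with
$\alpha=y^q+\beta^2y=0$, using the divisor
$u=w-\sqrt{-1}\,\alpha=0$.

We have verified the conditions i) to v). Finally
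$K_{W/B}=-2\Sigma_1-2\Sigma_2-4F$, hence
\begin{equation}\label{can-odd}
\omega_{W/B}\otimes\sL=
\sO_W\Bigl(\sum_{i=1}^2\Bigl(\frac{q-3}2(\Sigma_i+2F)+F\Bigr)\Bigr).
\end{equation}
The section at infinity of $S$ has self-intersection $-2$. So for
$q\geq5$ the $i$-th summand is the pullback of an ample divisor on
the $i$-th factor of $W\subset S\times S$, and vi) holds true.
\end{proof}

\noindent{\it Proof of \ref{main} for $p\neq2$.}
By \ref{odd} and \ref{resolution} we obtain a smooth projective
family $f:X\to\P^1$ with the properties i) and iii). By
(\ref{can-odd}) the sheaf $\omega_{W_b}\otimes\sL$ on
$\P^1\times\P^1$ has bidegree $(\frac{q-3}2,\frac{q-3}2)$, which
gives the values of $K^2$ and $p_g$.

The proof of \ref{odd} shows that $Y_b$ has $q+1$ singular points
if $st\alpha\beta\neq0$ at $b$. If $st=0$, then $\alpha\beta\neq0$
and the $q$ sections $x=y=c\cdot st$ pass through one point. So in
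this case $Y_b$ has two singular points, and ii) follows from
\ref{resolution}, c).
\qed

\begin{remark}\label{properties}
The equation of the branch curve of $Y_b$ can be lifted to the Witt
vectors of $k$, with a smooth generic fibre. So the $Y_b$ are
specializations of non-singular double coverings of
$\P^1\times\P^1$ in characteristic zero.

On the other hand they are unirational. For $\theta=w/Q$ one has
$P=\theta^2Q$. Adjoining $\vartheta=\theta^{1/q}$, this equation
becomes
$$
(x-\vartheta^2y)^q=(1-\theta^2)\,\ell .
$$
Since $x-\vartheta^2y$ and $\ell$ are independent linear forms over
$k(\vartheta)$, the function field of $Y_b$ is contained in
$k(\vartheta,x-\vartheta^2y)$. In particular these examples do not
exclude an analogue of \cite{BPZ} for surfaces of general type
which are not uniruled.
\end{remark}

\section{The proof of \ref{main} in characteristic two}

For $p=2$ we use an Artin-Schreier covering instead. Let
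$$
\alpha=(st)^6\qquad\mbox{and}\qquad\beta=s^{15}+t^{15}.
$$
These forms have no common zero, and the zeros of $\beta$ are
simple.

Let $S\to B$ be the ruled surface obtained from the total space of
$\sO_B(1)$, with fibre coordinate $y$, by adding a section
$\Sigma_1$ at infinity. Let $W\to S$ be obtained from the total
space of $\sO_S(4F+2\Sigma_1)$, with fibre coordinate $x$, by adding
a section $\Sigma_2$ at infinity. We write $\Sigma_1$ as well for
its preimage in $W$, and
$$
W_0=W-(\Sigma_1\cup\Sigma_2).
$$
So $y$ is a rational section of $\sO_W(F)$ with polar divisor
$\Sigma_1$, and $x$ is one of $\sO_W(4F)$ with polar divisor
$2\Sigma_1+\Sigma_2$. The fibres $W_b$ are Hirzebruch surfaces of
degree two. Define
\begin{gather*}
\ell=\alpha x+\beta y,\qquad P=x^4+\ell,\qquad M=x^2y^8+x^3y^4,\\
G=x^7y^4+\ell\,(y^{16}+M),\qquad
\sL=\sO_W(16F+9\Sigma_1+4\Sigma_2).
\end{gather*}
Then $P$ and $G$ define global sections of $\sL$ and $\sL^2$, and
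\begin{equation}\label{AS}
w^2+Pw=G
\end{equation}
defines a double covering $\pi:Y\to W$. We go through the conditions
in \ref{ass}.

Since $M^2+x^4M=x^4y^{16}+x^7y^4$, over $W_0$ the equation
(\ref{AS}) can be written as
\begin{equation}\label{AS0}
(w+M)^2+P\,(w+M)=P\,y^{16}.
\end{equation}
So i) holds for $D_1=\{P=0\}$ and for $D_2$ the divisor of
$Q=y^{16}$. The relative differential $dP=d\ell$ vanishes nowhere,
which is ii). For $y=0$ one has
$$
P=x^4+(st)^6x=\prod_{c\in\F_4}\bigl(x+c\cdot(st)^2\bigr).
$$
Hence $D_1\cap D_2$ is the union of four sections, and iii) holds.

Along $\Sigma_2-\Sigma_1$ the section $P$ of $\sL$ does not vanish,
and $\pi$ is \'etale. Near $\Sigma_1-\Sigma_2$ we use the
coordinates $v=1/y$, $z=xv^2$ and $w_1=v^9w$. Then (\ref{AS})
becomes
\begin{equation}\label{AS1}
w_1^2+v(z^4+\alpha zv^6+\beta v^7)\,w_1=
z^7+(\alpha z+\beta v)(1+z^2v^4+z^3v^6).
\end{equation}
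The equation near $\Sigma_1\cap\Sigma_2$ is obtained by putting
$u=1/z$ and $w_2=u^4w_1$, and by multiplying with $u^8$. The right
hand side is then congruent to $u$ modulo $u^4$, and the
coefficient of $w_2$ is divisible by $v$. So the derivative with
respect to $u$ is non-zero for $u=v=0$, and $Y\to B$ is smooth
there.

For $v=0$ the equation (\ref{AS1}) reads $w_1^2=z(z^6+\alpha)$, and
its derivatives with respect to $w_1$, $z$ and $v$ are $0$,
$z^6+\alpha$ and $z^4w_1+\beta$. Therefore
$$
T=\{v=w_1=\beta=z^6+\alpha=0\},
$$
a finite set. Let $y_0\in T$, with $z$-coordinate $z_0$. Since
$\alpha\neq0$ at $y_0$, one has $z_0\neq0$, and
$\eta=z^3+(st)^3$ is a local coordinate on the $z$-line, with
$\eta^2=z^6+\alpha$. The equation of the fibre at $y_0$ has the
quadratic part
$$
w_1(w_1+z_0^4v)+z_0\eta^2 .
$$
So $y_0$ is an ordinary double point, and we obtain iv).

\begin{claim}\label{divisor}
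There exists a prime divisor $Z$ on $Y$ which is not Cartier at any
point of $T$.
\end{claim}

Granting \ref{divisor}, let us finish the proof of \ref{main}. The
divisors $H_1=\Sigma_1+F$ and $H_2=\Sigma_2+2\Sigma_1+4F$ are free
of base points, and $K_{W/B}=-5F-4\Sigma_1-2\Sigma_2$. Hence
$$
\omega_{W/B}\otimes\sL=\sO_W(2H_2+H_1+2F).
$$
As $H_2$ is ample relative to $S$, and as $H_1+2F$ is the pullback
of an ample divisor on $S$, this sheaf is ample. So \ref{ass} holds
true, and \ref{resolution} gives a smooth projective family
$f:X\to\P^1$ with the properties i) and iii) of \ref{main}.

On $W_b$ one has $H_2^2=2$, $H_1.H_2=1$ and $H_1^2=0$. So
$K^2=2\cdot12=24$ and $p_g=6+4+2=12$. The surface $Y_b$ has four
singular points if $st\beta\neq0$ at $b$, and only one if $st=0$.
The property ii) follows from \ref{resolution}, c).
\qed

\medskip
\noindent{\it Proof of \ref{divisor}.}
Write $\mu=\beta/\alpha$ and $\nu=\beta^2/(st)^{15}$, and let
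$\bar Z\subset W$ be the closure of the graph
$$
x=\nu^2y^4+\mu y
$$
over the generic point of $B$. Since $\alpha\nu^2=\mu^4$ and
$\alpha\mu=\beta$, one has $P=\nu^8y^{16}$ on $\bar Z$. For
$\theta=(w+M)/P$ the equation (\ref{AS0}) over $\bar Z$ becomes
$$
\theta^2+\theta=\nu^{-8}.
$$
The function $\theta_0=s^{15}/\beta$ satisfies
$\theta_0^2+\theta_0=\nu^{-1}$, so this equation has the two
solutions $\theta_0^8$ and $\theta_0^8+1$. Hence $\pi^{-1}(\bar Z)$
has a component $Z$ which is finite and birational over $\bar Z$.

Fix $y_0\in T$. We work in a small neighborhood of $\pi(y_0)$, on
which $z$ and $st$ are units. There $\mu$ and $\nu$ are regular and
divisible by $\beta$, and $\bar Z$ is the hypersurface
\begin{equation}\label{Zbar}
zv^2=\nu^2+\mu v^3 .
\end{equation}
On $\bar Z$ both $v$ and $\beta$ vanish exactly along the curve
$\Lambda=\{v=\beta=0\}$, and the divisor of $\beta$ is $2\Lambda$.
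The preimage $\Gamma=\pi^{-1}(\Lambda)$ is the plane curve
$$
w_1^2=z\,\eta^2 .
$$
It is integral, of degree two over $\Lambda$, and singular at
$y_0$. Since $Z\to\bar Z$ is surjective, $Z$ contains $\Gamma$.

We show first that $Z$ is regular in codimension one near $y_0$.
Outside of $\Lambda$ the surface $\bar Z$ is a graph, hence
non-singular, and $\pi$ is \'etale over it, since
$P=\nu^8y^{16}\neq0$. So $Z-\Gamma$ is non-singular. The direct
image of the divisor of $\beta$ on $Z$ is the divisor of $\beta$ on
$\bar Z$ (\cite{Ful}, Proposition 1.4). As $\pi_*\Gamma=2\Lambda$,
the order of $\beta$ along $\Gamma$ is one. In other words, $\beta$
generates the maximal ideal of the local ring of $Z$ at the generic
point of $\Gamma$.

Assume that $Z$ is Cartier at $y_0$. Then $\sO_{Z,y_0}$ is a
complete intersection, hence normal by Serre's criterion. By
(\ref{Zbar}) the rational function $\vartheta=\nu/v$ on $Z$
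satisfies
$$
\vartheta^2=z+\mu v,
$$
so it belongs to $\sO_{Z,y_0}$. Restricting to $\Gamma$ one finds
$$
z-z_0=(\vartheta-\vartheta(y_0))^2\in\fm_{\Gamma,y_0}^2 .
$$
But $y_0$ is a singular point of the plane curve $\Gamma$, so
$z-z_0$ and $w_1$ are linearly independent modulo
$\fm_{\Gamma,y_0}^2$. This is a contradiction.
\qed

\begin{thebibliography}{BPZ}

\bibitem[Art]{Art} M. Artin: Algebraic construction of Brieskorn's
resolutions. J. Algebra {\bf 29} (1974), 330--348.

\bibitem[Ati]{Ati} M. F. Atiyah: On analytic surfaces with double
points. Proc. Roy. Soc. London Ser. A {\bf 247} (1958), 237--244.

\bibitem[BPZ]{BPZ} J. Baudin, Zs. Patakfalvi, Y. Zhang:
Hyperbolicity of moduli spaces of $K$-trivial varieties in positive
characteristic. Preprint, arXiv:2612.50888.

\bibitem[Bri]{Bri} E. Brieskorn: \"Uber die Aufl\"osung gewisser
Singularit\"aten von holomorphen Abbildungen. Math. Ann. {\bf 166}
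(1966), 76--102.

\bibitem[Ful]{Ful} W. Fulton: Intersection Theory. Second edition,
Springer, Berlin (1998).

\bibitem[HK]{HK} C. D. Hacon, S. J. Kov\'acs: Holomorphic one-forms
on varieties of general type. Ann. Sci. \'Ecole Norm. Sup.
{\bf 38} (2005), 599--607.

\bibitem[Hor]{Hor} E. Horikawa: On deformations of quintic
surfaces. Invent. Math. {\bf 31} (1975), 43--85.

\bibitem[Kov]{Kov} S. J. Kov\'acs: Smooth families over rational
and elliptic curves. J. Algebraic Geom. {\bf 5} (1996), 369--385.

\bibitem[MM]{MM} T. Matsusaka, D. Mumford: Two fundamental theorems
on deformations of polarized varieties. Amer. J. Math. {\bf 86}
(1964), 668--684.

\bibitem[Mig]{Mig} L. Migliorini: A smooth family of minimal
surfaces of general type over a curve of genus at most one is
trivial. J. Algebraic Geom. {\bf 4} (1995), 353--361.

\bibitem[MB]{MB} L. Moret-Bailly: Familles de courbes et de
vari\'et\'es ab\'eliennes sur $\P^1$. II. Exemples. Ast\'erisque
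{\bf 86} (1981), 125--140.

\bibitem[PhS]{PhS} D. T. Pho, I. Shimada: Unirationality of certain
supersingular $K3$ surfaces in characteristic $5$. Manuscripta
Math. {\bf 121} (2006), 425--435.

\bibitem[PS]{PS} M. Popa, C. Schnell: Kodaira dimension and zeros
of holomorphic one-forms. Ann. of Math. {\bf 179} (2014),
1109--1120.

\bibitem[Szp]{Szp} L. Szpiro: Sur le th\'eor\`eme de rigidit\'e de
Parsin et Arakelov. Ast\'erisque {\bf 64} (1979), 169--202.

\bibitem[VZ]{VZ} E. Viehweg, K. Zuo: On the isotriviality of
families of projective manifolds over curves. J. Algebraic Geom.
{\bf 10} (2001), 781--799.

\end{thebibliography}
\end{document}
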